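\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathcal M}
\newcommand{\es}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}

\title{\bf Causal lifts and a short proof of geodesic connectedness
in stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Candela, Flores and S\'anchez, any two points of a
globally hyperbolic spacetime are joined by a geodesic, provided that
it has a complete timelike Killing vector field and a complete
spacelike Cauchy hypersurface. We give a short, self--contained proof
by direct minimization. One completed square yields both the
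variational principle and the causal curves which confine a minimizing
sequence.
\end{abstract}

\section{Introduction}

In a Lorentzian manifold $(\m,g)$, completeness does not guarantee
that two points $p,q$ are joined by a geodesic. Such geodesics are the
critical points of the action
\[
f(z)=\frac12\int_0^1 g(\dot z,\dot z)\,ds,\qquad z(0)=p,\quad z(1)=q,
\]
but $f$ is unbounded from above and from below. More can be said in a
\emph{standard stationary} spacetime, that is, a product
$\m=\es\times\R$ with
\begin{equation}\label{metric}
g\big((v,\tau),(v,\tau)\big)=|v|^2+2\,\omega(v)\,\tau-\beta\,\tau^2 ,
\end{equation}
where $|\cdot|$ is a Riemannian norm, $\omega$ a one--form and $\beta$
a positive function on $\es$. The earlier work which matters here is
the following.

\begin{itemize}
\item[1.] Benci, Fortunato and Giannoni \cite{BFG} (for $\omega=0$)
and Giannoni and Masiello \cite{GM} used the conservation of
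$g(\dot z,\partial_t)$ to replace $f$ by a nonlocal functional $\J$ of
the spatial component of $z$. Giannoni and Piccione \cite{GP} made this
reduction intrinsic, and obtained geodesics under a compactness
assumption called pseudo--coercivity.

\item[2.] Candela, Flores and S\'anchez \cite{CFS} deduced
pseudo--coercivity from geometric hypotheses, thereby proving Theorem
\ref{main} below. They lift each spatial curve to a lightlike one,
bound its arrival time by a second arrival time, factorize $\J$ in
terms of the latter, and examine several cases along subsequences. The
geodesic is then supplied by the existence theorem of \cite{GP}.

\item[3.] Bartolo, Candela and Caponio \cite{BCC} treated geodesics
between submanifolds by means of Fermat metrics, and Bartolo, Candela
and Flores \cite[Theorem 4.2]{BCF} localized the causal hypothesis.
Both proofs keep the two arrival times and the factorization of $\J$.

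\item[4.] Recently, Bartolo and Caponio \cite{BC} extended the theory
to causal Killing fields. They observe that $\J(x)$ is the minimum of
a quadratic function of a real parameter $c$ \cite[Remark 5]{BC}, and
use this for comparison estimates. For the coercivity of $\J$ and the
existence of a minimizer they rely on \cite{BCF}.
\end{itemize}

Our purpose is to give a simpler proof of \cite[Theorem 1.1]{CFS}.

\begin{theorem}[Candela--Flores--S\'anchez]\label{main}
Suppose that a globally hyperbolic spacetime $(\m,g)$ has a complete
timelike Killing vector field $K$ and a smooth spacelike Cauchy
hypersurface $\es$ which is complete for the induced metric. Then any
two points of $\m$ are joined by a geodesic.
\end{theorem}

We never eliminate the parameter $c$. Instead, we minimize a functional
$\F(x,c)$ in both variables. Up to the sign of $c$, it is the
expression in \cite[Remark 5]{BC}, and it comes from Routh's classical
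treatment of a cyclic coordinate. The idea of confining spatial curves
by lifting them to causal ones is due to \cite{CFS}. The new point is
the choice of the lift: \emph{if $p=(x_p,0)$, $q=(x_q,\Delta)$ and
$c\neq0$, every $C^1$ curve $x$ from $x_p$ to $x_q$ has a causal lift
from $p$ whose arrival time is exactly $\Delta+\F(x,c)/c$}. (Using an
action as a coordinate recalls Eisenhart's lift \cite{Ei,Mi}.) An upper
bound for $\F$ is then directly a causal statement. No comparison of
arrival times is needed, and neither are the constrained manifold of
curves, the Palais--Smale condition or the theorem of \cite{GP}.

Section \ref{tools} contains the splitting of $\m$ and the identity on
which the proof rests. In Section \ref{frame} the identity turns
minimizers of $\F$ into geodesics, and in Section \ref{conn} it shows
that a minimizer exists. The Appendix, which is not needed for Theorem
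\ref{main}, discusses the hypotheses.

\section{Lorentzian tools}\label{tools}

Spacetimes are smooth, connected and time--oriented, and $J^\pm$ denote
causal futures and pasts (see \cite{ON}). Every inextendible timelike
curve meets a Cauchy hypersurface exactly once. By the definition of
global hyperbolicity, all the sets $J^+(p)\cap J^-(p')$ are compact.

We begin with the usual splitting (cf.\ \cite[Section 2]{CFS}).
Replacing $K$ by $-K$ if necessary, assume that $K$ is
future--directed, and let $\Phi$ be its flow. Each orbit
$t\mapsto\Phi_t(z)$, $t\in\R$, is timelike. It is also inextendible,
since an endpoint would be a zero of $K$. Hence it meets $\es$ exactly
once, and does so transversally because $\es$ is spacelike. Therefore
$(x,t)\mapsto\Phi_t(x)$ is a diffeomorphism $\es\times\R\to\m$; in
particular, $\es$ is connected. With this identification
$K=\partial_t$ and, as $K$ is Killing and timelike, $g$ has the form
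\eqref{metric}. The spacelike hyperplane $\tau=0$ separates the two
causal cones, so a causal vector $(v,\tau)$ is future--directed if and
only if $\tau>0$. We write $\pi:\m\to\es$ for the projection.

On each space $T_y\es\times\R$ consider the positive definite quadratic
form
\[
Q(v,c)=|v|^2+\frac{(\omega(v)+c)^2}{\beta}.
\]
For every $c\in\R$ we have
\begin{equation}\label{square}
\boxed{\;g\big((v,\tau),(v,\tau)\big)
=Q(v,c)-2c\tau-\frac{(\omega(v)+c-\beta\tau)^2}{\beta}\;}
\end{equation}
as one sees by expanding the last square. We shall use \eqref{square}
twice. Choosing $\tau$ so that the last term vanishes will give the
geodesic. Choosing $\tau$ so that the first two terms cancel will give
the causal lift.

\section{The functional framework}\label{frame}

Fix $p,q\in\m$. After exchanging them if necessary and translating $t$,
we may assume
\[
p=(x_p,0),\qquad q=(x_q,\Delta),\qquad \Delta\ge0 .
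\]
Take any smooth embedding $\es\subset\R^N$, not necessarily isometric.
Let $\Omega$ be the nonempty set of curves $x\in H^1([0,1],\R^N)$ which
lie in $\es$ and go from $x_p$ to $x_q$, and put
$\|\dot x\|^2=\int_0^1|\dot x|^2ds$. We need two textbook facts.

\begin{itemize}
\item[(A)] \emph{Smooth curves are $H^1$--dense in $\Omega$.} Indeed,
one approximates in $\R^N$ with fixed endpoints, and then retracts a
tubular neighbourhood onto $\es$.

\item[(B)] \emph{An $H^1$ curve $z$ in $\m$ which is critical for $f$
is a smooth geodesic.} It suffices that $z$ be critical for the
variations $z+\lambda\zeta$ made in a chart, with $\zeta$ smooth and of
small compact support in $(0,1)$. Indeed, these give
$\frac{d}{ds}(g_{ij}\dot z^j)=\frac12\partial_ig_{jk}\dot z^j\dot z^k\in L^1$
weakly. So $g_{ij}\dot z^j$ is continuous and $z$ is $C^1$. The same
equation then shows that $z$ is $C^2$ and solves the geodesic equation.
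\end{itemize}

Define $\F:\Omega\times\R\to\R$ by
\[
\F(x,c)=\frac12\int_0^1Q(\dot x,c)\,ds-c\,\Delta .
\]

\begin{proposition}\label{principle}
If $(x,c)$ minimizes $\F$, then $x$ is the projection of a geodesic
from $p$ to $q$.
\end{proposition}

\begin{proof}
Define $t\in H^1([0,1],\R)$ by $t(0)=0$ and
$\dot t=(\omega(\dot x)+c)/\beta(x)$. Since
$0=\partial_c\F(x,c)=t(1)-\Delta$, the curve $z=(x,t)$ joins $p$ to
$q$. Keeping $c$ fixed, integrate \eqref{square} along an arbitrary
$H^1$ curve $(y,u)$ from $p$ to $q$:
\begin{equation}\label{difference}
f(y,u)=\F(y,c)-\frac12\int_0^1
\frac{(\omega(\dot y)+c-\beta(y)\dot u)^2}{\beta(y)}\,ds .
\end{equation}
Thus $f$ is the difference of two functionals, each of which attains
its minimum at $z$: the first by hypothesis, the second because it is
nonnegative and vanishes at $z$. Both are differentiable along the
variations in (B), as their integrands are quadratic polynomials in the
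velocity with smooth coefficients. Hence $z$ is critical for $f$, and
it is a geodesic.
\end{proof}

\section{Geodesic connectedness}\label{conn}

By Proposition \ref{principle}, Theorem \ref{main} follows from the
next statement.

\begin{theorem}\label{minimum}
The functional $\F$ has a minimizer in $\Omega\times\R$.
\end{theorem}

The compactness required for its proof is the following.

\begin{proposition}\label{bound}
Let $m>0$, and consider all the pairs $(x,c)\in\Omega\times\R$ with $x$
of class $C^1$ and $\F(x,c)\le m$. Their curves $x$ lie in one compact
set $D\subset\es$, and $\|\dot x\|^2+c^2$ is bounded on them.
\end{proposition}

It is obtained from the lift announced in the Introduction.

\begin{lemma}\label{lift}
Let $x\in\Omega$ be $C^1$ and $c\ne0$. Then $x$ is the projection of a
causal curve from $p$ to $\big(x_q,\ \Delta+\F(x,c)/c\big)$, which is
future--directed if $c>0$ and past--directed if $c<0$.
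\end{lemma}

\begin{proof}
Put $t(s)=\frac1{2c}\int_0^sQ(\dot x,c)\,d\sigma$, so that
$t(1)=\Delta+\F(x,c)/c$. Along $\gamma=(x,t)$ the first two terms on
the right of \eqref{square} cancel, whence
$g(\dot\gamma,\dot\gamma)\le0$. As $Q$ is positive definite, $\dot t$
is nonzero and has the sign of $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Put $T=m+\Delta$. The hypothesis on $(x,c)$ reads
\begin{equation}\label{level}
\frac12\int_0^1Q(\dot x,c)\,ds\le m+c\,\Delta .
\end{equation}
If $c\le1$, this gives $\|\dot x\|^2\le2T$. So $x$ lies in the closed
ball $B\subset\es$ with centre $x_p$ and radius $\sqrt{2T}$, which is
compact because $\es$ is complete. If $c>1$, the lift in Lemma
\ref{lift} is future--directed and reaches the line $\{x_q\}\times\R$
at a time at most $T$, so it lies in $J^+(p)\cap J^-(x_q,T)$. In both
cases $x$ lies in the compact set
\[
D=B\cup\pi\big(J^+(p)\cap J^-(x_q,T)\big).
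\]

Since $Q$ is positive definite and $D$ is compact, there is
$\varepsilon>0$ such that $\frac12Q(v,c)\ge\varepsilon(|v|^2+c^2)$ over
$D$. Now \eqref{level} gives
$\varepsilon(\|\dot x\|^2+c^2)\le m+c\,\Delta$, which bounds first $c$
and then $\|\dot x\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimum}]
Extend $Q$ from $T_y\es\times\R$ to $\R^{N+1}$ by Euclidean orthogonal
projection. Then $Q(w)=w\cdot A(y)w$, where the symmetric matrix $A(y)$
is positive semidefinite and continuous in $y\in\es$. In particular,
$\F$ is continuous for the $H^1$ topology. So, by (A), there are pairs
$(x_n,c_n)$ with $x_n$ smooth and
$\F(x_n,c_n)\to\inf\F\in[-\infty,+\infty)$.

By Proposition \ref{bound}, the curves $x_n$ lie in a compact set
$D\subset\es$, and $(x_n,c_n)$ is bounded in $H^1\times\R$ (over $D$,
the norm $|\cdot|$ is equivalent to the Euclidean one). Along a
subsequence, $c_n\to c$, and $x_n\to x$ uniformly and weakly in $H^1$.
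Then $x\in\Omega$, and $w_n=(\dot x_n,c_n)$ converges weakly in $L^2$
to $w=(\dot x,c)$. Moreover,
\[
\liminf_n\int_0^1w_n\cdot A(x_n)w_n\,ds
=\liminf_n\int_0^1w_n\cdot A(x)w_n\,ds
\ge\int_0^1w\cdot A(x)w\,ds ,
\]
because $A(x_n)\to A(x)$ uniformly and a bounded nonnegative quadratic
form on $L^2$ is weakly lower semicontinuous. Hence
$\F(x,c)\le\inf\F$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section*{Appendix: Remarks on the hypotheses}

\noindent\textbf{\emph{\S1. Pseudo--coercivity.}}
Although we did not use this property, it follows at once. Let
$z=(x,t)$ be a $C^1$ curve from $p$ to $q$ along which
$g(\dot z,K)=\omega(\dot x)-\beta\dot t$ is a constant $-c$. By
\eqref{difference}, $f(z)=\F(x,c)$. If $f(z)\le m$, Proposition
\ref{bound} confines $x$ and bounds $\|\dot x\|$ and $c$, hence also
the $L^2$ norm of $\dot t$. So every sequence of such curves with
$f\le m$ has a subsequence which converges, uniformly and weakly in
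$H^1$, to a curve in $\m$. This is \cite[Theorem 5.1]{CFS}.

\medskip
\noindent\textbf{\emph{\S2. Completeness of the Cauchy hypersurface.}}
A timelike Killing field $K$ determines the Riemannian metric
$g_R=g-2\,g(\cdot,K)^2/g(K,K)$. At the end of \cite[Appendix A]{CFS} it
is asked whether global hyperbolicity and the completeness of $g_R$
yield a complete Cauchy hypersurface, and hence geodesic connectedness.
We do not decide the first point, but the second follows from the
argument above.

\begin{propA}
A globally hyperbolic spacetime with a timelike Killing vector field
for which $g_R$ is complete is geodesically connected.
\end{propA}

\begin{proof}
The orbits of $K$ have constant $g_R$--speed, so $K$ is complete. Every
globally hyperbolic spacetime has a smooth spacelike Cauchy
hypersurface $\es$ \cite{BS}. The completeness of $\es$ was used only
to find the compact set $D$ in Proposition \ref{bound}, so it is enough
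to find $D$ again. Let $m$, $T$ and $(x,c)$ be as there.

Consider the Riemannian metric $h(v,v)=Q(v,0)$ on $\es$. Then
$g_R=h+(\omega-\beta\,dt)^2/\beta$. A curve in $\es$ starting at $x_p$
lifts, by $\dot t=\omega(\dot x)/\beta$, to a curve starting at $p$
whose $g_R$--length is its $h$--length. Hence the closed $h$--ball $B'$
with centre $x_p$ and radius $R=2\sqrt{T+1}$ lies in the projection of
a closed $g_R$--ball, and is compact. Choose $\eta\in(0,1]$ with
$\eta^2\le\min_{B'}\beta$.

Suppose $|c|\le\eta$. From $(a+c)^2\ge a^2/2-c^2$ we get
$Q(v,c)\ge\frac12h(v,v)-1$ over $B'$. If $x$ left $B'$, let $s_0$ be
the first parameter at which its $h$--distance from $x_p$ is $R$. Then
\eqref{level} and the Cauchy--Schwarz inequality would give
\[
2T\ge\int_0^{s_0}Q(\dot x,c)\,ds\ge\frac{R^2}{2}-1=2T+1 .
\]
So $x$ lies in $B'$.

Suppose $|c|>\eta$. By \eqref{level}, the lift in Lemma \ref{lift} has
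$|t(1)|\le T':=m/\eta+\Delta$. It therefore lies in
$J^+(p)\cap J^-(x_q,T')$ or in $J^-(p)\cap J^+(x_q,-T')$. Take for $D$
the union of $B'$ and the projections of these two compact sets.
\end{proof}

\end{document}
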